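# Moment theories of arbitrary order and the critical system size for a $d$-dimensional dilute granular gas of Maxwell molecules

Claude

*Autonomous unpublished manuscript*

## Abstract

The stability of the homogeneous cooling state of inelastic Maxwell molecules is analysed with the Boltzmann equation itself, in any dimension $d\ge2$. It is proved that, for every coefficient of restitution $0\le e<1$, this state is nonlinearly stable in periodic boxes smaller than a positive critical size $L_c$ and unstable in large boxes. The instability at all wavelengths that Navier–Stokes and Grad theories predict for small $e$ is therefore caused by their closures. For $e$ sufficiently close to one, the threshold $L_c$ is shown to be sharp and to be set by the shear mode. The Grad theory containing all moments up to degree $N$ gives $L_c$ with relative error $O((1-e)^{N-1})$, for every $N\ge2$. The first three terms of the exact expansion of $L_c$ are obtained in closed form. The Navier–Stokes, 13- and 14-moment theories reproduce one of them, and the 26- and 29-moment theories reproduce two.

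## 1. Introduction

An unforced granular gas can cool while remaining uniform. This homogeneous cooling state (HCS) gives way to vortices and clusters in large systems (Goldhirsch & Zanetti 1993). For inelastic hard spheres, the critical system size has been estimated from kinetic models and simulations (Brey, Ruiz-Montero & Moreno 1998), from the Navier–Stokes–Fourier (NSF) equations (Garzó 2005) and from moment equations (Gupta, Shukla & Torrilhon 2018). The errors of these estimates are not controlled.

Inelastic Maxwell molecules (IMM), whose collision rate does not depend on the relative velocity, permit more exact calculations. Their HCS has algebraic tails (Ben-Naim & Krapivsky 2002; Ernst & Brito 2002) and attracts spatially homogeneous solutions (Bobylev, Cercignani & Toscani 2003). Their NSF and Burnett coefficients are known (Santos 2003; Khalil, Garzó & Santos 2014). So are their collisional moments up to degree four (Garzó & Santos 2007) and their hydrodynamic eigenfunctions at zero wavenumber (Brey, García de Soria & Maynar 2010).

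Gupta (2020) derived Grad systems for IMM with 13, 14, 26 and 29 moments (G13, G14, G26 and G29, counted in three dimensions) and computed a critical size from each. That work raises two questions. First, the systems give different critical sizes, and comparison with hard-sphere results cannot tell which is closest to the value for IMM. Second, each system, like the NSF equations, is unstable at arbitrarily short wavelengths below a threshold $e_{\rm th}$. For G29, $e_{\rm th}\approx0.56$ when $d=2$ and $e_{\rm th}\approx0.40$ when $d=3$. Gupta attributed this to the IMM model rather than to the moment equations. Santos & Kremer (2024) found a similar absolute instability at the NSF level for rough Maxwell particles.

The closest rigorous result known to us is that of Alonso, Lods & Tristani (2020). They proved nonlinear stability of the HCS of hard spheres on a torus when the Knudsen number $\mathrm{Kn}$ and the ratio $(1-e)/\mathrm{Kn}^2$ are both small. This covers nearly elastic gases and does not reach the threshold. We know of no earlier proof, for the spatially inhomogeneous Boltzmann equation, of stability of the HCS at arbitrary inelasticity or of a sharp critical size.

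This paper establishes the following results for IMM.

1. For every $0\le e<1$ there is a critical size $0<L_c<\infty$ below which the HCS is nonlinearly stable (Theorems 1 and 3). The Boltzmann equation has no threshold $e_{\rm th}$.
2. For $e$ close to one, the HCS is nonlinearly unstable in every box larger than $L_c$ (Theorems 2 and 3).
3. The Grad hierarchy determines $L_c$ to all orders in $1-e$, gaining one order per degree (Theorem 4). Three terms are given explicitly (Theorem 5).

The Boltzmann equation and the HCS are introduced in §2, and the moment equations of arbitrary order in §3. Linear stability is treated in §4 and the critical size in §5. Section 6 concludes. Auxiliary proofs are in the appendices.

## 2. The Boltzmann equation and the HCS for IMM

We use the model of Gupta (2020). A collision with direction $\omega\in S^{d-1}$ changes a velocity $c$ into
$$c'=c-w\,[\omega\cdot(c-c_*)]\,\omega,\qquad w=\frac{1+e}{2},$$
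where $c_*$ is the velocity of the partner. The Boltzmann equation is $\partial_tf+c\cdot\nabla_xf=J$, with
$$\int\psi J\,\mathrm dc=\frac{\mathring\nu}{n}\iint\langle\psi(c')-\psi(c)\rangle f(c)f(c_*)\,\mathrm dc\,\mathrm dc_* .\tag{2.1}$$
Here $\langle\cdot\rangle$ is the uniform average over $\omega$, $\mathring\nu=(d+2)\nu/2$, and $\nu\propto n\sqrt T$ is the collision frequency associated with the elastic shear viscosity.

Let $v_H=\sqrt{T_H/m}$ and $\nu_H$ refer to the HCS. The length $\ell=v_H/\nu_H$ is constant. We measure density in units of its mean, velocity in units of $v_H(t)$, length in units of $\mathring\ell=2\ell/(d+2)$, and time by $\int\mathring\nu_H\,\mathrm dt$. Our wavenumbers and rates become those of Gupta (2020) on multiplication by $(d+2)/2$. Three parameters recur:
$$\mu=\frac{w(1-w)}{d}\le\frac18,\qquad \Lambda=\frac{2w^2}{d+2},\qquad \varepsilon=\frac\mu\Lambda=\frac{d+2}{2d}\,\frac{1-e}{1+e}.\tag{2.2}$$
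The cooling rate is $2\mu$, and $\Lambda$ is the relaxation rate of the scaled stress.

Let $\hat F=\int\mathrm e^{-\mathrm i\xi\cdot c}F\,\mathrm dc$, where $F$ is the scaled distribution function. Put $B=w\,\omega\otimes\omega$ and $A=I-B$, so that $\xi\cdot c'=A\xi\cdot c+B\xi\cdot c_*$. Bobylev's Fourier method (see Bobylev, Carrillo & Gamba 2000) gives
$$\partial_t\hat F+\mathrm i\nabla_x\cdot\nabla_\xi\hat F-\mu\,\xi\cdot\nabla_\xi\hat F=\sqrt T\,\big[\mathcal Q(\hat F,\hat F)-n\hat F\big],\tag{2.3}$$
where $\mathcal Q(G,H)(\xi)=\langle G(A\xi)H(B\xi)\rangle$ and
$$n=\hat F(0),\qquad nv=\mathrm i\nabla_\xi\hat F(0),\qquad n(dT+v\cdot v)=-\Delta_\xi\hat F(0).$$

For a unit vector $z$, set $a=|Az|^2=1-w(2-w)(z\cdot\omega)^2$ and $b=|Bz|^2=w^2(z\cdot\omega)^2$. Define
$$\gamma_s=\langle a^{s/2}+b^{s/2}\rangle,\qquad\beta_s=1-s\mu-\gamma_s.$$
Since $\langle(z\cdot\omega)^2\rangle=1/d$ and $\langle(z\cdot\omega)^4\rangle=3/[d(d+2)]$,
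$$\beta_2=0,\qquad\beta_4=\frac{2w^2[d-1-3(1-w)^2]}{d(d+2)}>0.\tag{2.4}$$
The function $\beta_s$ is concave in $s$, so $\beta_3>0$ for all $e$. At $e=1$ we have $a+b=1$, so $\beta_s>0$ for all $s>2$.

We call $(s,e)$ *admissible* in two cases:

- $s=3$ and $0\le e\le1$;
- $s\ge4$ is an integer and $e_s\le e\le1$, where $e_s<1$ is fixed so that $\beta_{2s}>0$ on $[e_s,1]$.

Unless stated otherwise, constants depend only on $d$ and $s$. From now on $\nabla$, $\Delta$ and $\partial_j$ act on $\xi$.

**Lemma 1.** *For $0\le e\le1$ there is a random variable $\theta>0$, with mean one and variance*
$$a_2=\frac{6(1-e)^2}{4d-7+6e-3e^2},$$
*such that $\Phi(\xi)=\mathbb E\,\mathrm e^{-\theta|\xi|^2/2}$ solves*
$$\Phi-\mu\,\xi\cdot\nabla\Phi=\mathcal Q(\Phi,\Phi).\tag{2.5}$$
*Let $V=\xi_2\Phi$. For admissible $(s,e)$, the derivatives of order at most $s$ of $\Phi$, $V$ and $\partial_1V$ are continuous and bounded by $C\mathrm e^{-|\xi|/C}$.*

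The function $\Phi$ is the transform of the HCS, which is thus a mixture of Maxwellians. It tends to $\mathrm e^{-|\xi|^2/2}$ as $e\to1$. The lemma is essentially known. Appendix A proves it with the uniformity needed here.

## 3. Grad moment method at arbitrary order

Write
$$\hat F=\exp\big(-\mathrm i\xi\cdot v-\tfrac12T|\xi|^2\big)\,\mathcal G,\tag{3.1}$$
and let $\mathcal G_j$ be the part of degree $j$ in the Taylor expansion of $\mathcal G$ at $\xi=0$. The coefficients of $\mathcal G_j$ are, up to constant factors, the Hermite moments of Grad (1949). In particular $\mathcal G_0=n$, $\mathcal G_1=0$ and $\Delta\mathcal G_2=0$.

For $y=t$ or $x_l$, let $\mathcal D_y=\partial_y-\mathrm i\xi\cdot\partial_yv-\tfrac12|\xi|^2\partial_yT$. Substituting (3.1) into (2.3) gives
$$\mathcal D_t\mathcal G+\sum_l(v_l+\mathrm i\partial_l-\mathrm iT\xi_l)\mathcal D_{x_l}\mathcal G-\mu\,\xi\cdot(\nabla-\mathrm iv-T\xi)\mathcal G=\sqrt T\,\mathcal P,\tag{3.2}$$
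$$\mathcal P=\big\langle\mathrm e^{d\mu T(\xi\cdot\omega)^2}\mathcal G(A\xi)\mathcal G(B\xi)\big\rangle-n\mathcal G.$$
Here we used $|\xi|^2-|A\xi|^2-|B\xi|^2=2d\mu(\xi\cdot\omega)^2$. Taylor's formula then yields all production terms:
$$\mathcal P_N=\sum_{2r+j+l=N}\sum_{m=0}^j\frac{(d\mu T)^r(-1)^mw^{m+l}}{r!\,m!}\Big\langle(\xi\cdot\omega)^{2r+m+l}\,\mathcal G_l(\omega)\,(\omega\cdot\nabla)^m\mathcal G_j(\xi)\Big\rangle-n\mathcal G_N.\tag{3.3}$$
The averages are explicit, because a homogeneous polynomial $Y(\omega)$ of degree $2j$ satisfies
$$\langle Y\rangle=\frac{\Delta_\omega^jY}{2^jj!\,d_j},\qquad d_j=d(d+2)\cdots(d+2j-2).\tag{3.4}$$

The *Grad theory of degree $N$* consists of the parts of (3.2) of degree at most $N$, closed by $\mathcal G_{N+1}=0$. It has $\binom{N+d}{d}$ moments, which for $d=3$ and $N=3,4,5$ means 20, 35 and 56. The G26 and G29 systems omit the traceless moment of degree four.

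Hermite expansions of arbitrary order are not new; see Li, Lu & Wang (2023) for the inelastic case. The form (3.2) is used here because it displays the powers of $\mu$ needed for the error estimate in §5.2.

## 4. Linear stability analysis of the HCS

### 4.1. The linearised operator

Insert $\hat F=\Phi+H(t,\xi)\mathrm e^{\mathrm ikx_1}$, with $k\ge0$, into (2.3). To first order, $\partial_tH=\mathcal L_kH$, where $\mathcal L_k=\mathcal T_k+\mathcal K$ and
$$\begin{aligned}\mathcal T_k&=k\partial_1+\mu\,\xi\cdot\nabla-1,\\ \mathcal KH&=\mathcal Q(H,\Phi)+\mathcal Q(\Phi,H)-\tilde n\Phi+\tfrac12\tilde T\,[\mathcal Q(\Phi,\Phi)-\Phi].\end{aligned}\tag{4.1}$$
The hydrodynamic perturbations are $\tilde n=H(0)$, $\tilde v=\mathrm i\nabla H(0)$ and $\tilde T=-H(0)-\Delta H(0)/d$.

Let $X_s$ be the space of complex functions whose derivatives up to order $s$ are continuous and vanish at infinity. It contains the transform of every $h$ with $\int(1+|c|)^s|h|\,\mathrm dc<\infty$. Put
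$$[H]_j=\sup_{\xi,\ |z|=1}|(z\cdot\nabla)^jH(\xi)|,\qquad\|H\|_s=\max_{j\le s}[H]_j,$$
and write $\|H\|_{s,r}$ when the suprema are restricted to $|\xi|\le r$. We also use the weaker norm
$$|H|_*=\sup_{r\ge0}\,(1+r)^{-1}\|H\|_{s-1,r}.$$
The unit ball of $X_s$ is totally bounded in this norm, by the Arzelà–Ascoli theorem.

The operator $\mathcal T_k$, on its maximal domain, generates the strongly continuous semigroup
$$U(t)H(\xi)=\mathrm e^{-t}H(\xi(t)),\qquad\xi(t)=\mathrm e^{\mu t}\xi+k\,\frac{\mathrm e^{\mu t}-1}{\mu}\,(1,0,\dots,0),\tag{4.2}$$
where the fraction means $t$ if $\mu=0$. It satisfies $[U(t)H]_j\le\mathrm e^{-(1-j\mu)t}[H]_j$.

The analysis rests on two estimates, valid for admissible $(s,e)$:
$$|(z\cdot\nabla)^j\mathcal KH(\xi)|\le\frac{C}{1+|\xi|}\,\|H\|_{\max(j,2),|\xi|}\qquad(j\le s),\tag{4.3}$$
$$\|\mathcal KH\|_{s-1}\le C|H|_*,\qquad[\mathcal KH]_s\le\gamma_s[H]_s+C|H|_*.\tag{4.4}$$

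To prove them, differentiate (4.1) by the Leibniz rule. Since $|A\xi|,|B\xi|\le|\xi|$, only values of $H$ in the ball of radius $|\xi|$ occur. Every term contains a derivative of $\Phi$ at $A\xi$, $B\xi$ or $\xi$. In coordinates with the first axis along $\xi$, we have $|B\xi|\ge|\xi||\omega_1|/2$ and $|A\xi|\ge|\xi||\omega_2|$. Lemma 1 and the bound $\langle\mathrm e^{-r|\omega_1|}\rangle\le C/(1+r)$, valid for $d\ge2$, give (4.3).

For $j=s$, the terms in which all derivatives fall on $H$ total at most $\langle|Az|^s+|Bz|^s\rangle[H]_s=\gamma_s[H]_s$, because $0<\Phi\le1$. All other terms involve at most $s-1$ derivatives of $H$. This gives (4.4).

Thus $\mathcal K$ is bounded and $\mathcal L_k$ generates a semigroup on $X_s$. It commutes with the reflections of $\xi_2,\dots,\xi_d$. We call $H$ *longitudinal* if it is even in all of these variables, and *transverse* if it is odd in $\xi_2$ and even in $\xi_3,\dots,\xi_d$. Let $p(H)=\partial_2H(0)$, so that $p(V)=1$.

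**Lemma 2.** *Let $(s,e)$ be admissible.*

*(a) For $\operatorname{Re}\lambda>-\beta_s$, the operator $\lambda-\mathcal L_k$ is Fredholm of index zero on $X_s$. For each $\beta<\beta_s$, the spectrum in $\operatorname{Re}\lambda\ge-\beta$ consists of finitely many eigenvalues of finite algebraic multiplicity. The semigroup equals their contribution up to $O(\mathrm e^{-\beta t})$, with a constant that may depend on $k$, $e$ and $\beta$.*

*(b) An eigenfunction in $X_3$ with $\operatorname{Re}\lambda\ge0$ belongs to $X_s$.*

*(c) Let $e_j$ be constant or tend to one, let $k_j$ be bounded, and let $\operatorname{Re}\lambda_j\ge-\beta_s/2$. Suppose that $\|H_j\|_s=1$ and $\|(\lambda_j-\mathcal L_{k_j})H_j\|_s\to0$. Along a subsequence, $\lambda_j\to\lambda$, $k_j\to k$, and $H_j\to H\ne0$ in $C^{s-1}_{\rm loc}$. The limit has bounded Lipschitz derivatives up to order $s-1$ and solves $\mathcal L_kH=\lambda H$.*

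*Parts (a) and (c) also hold for the operator $H\mapsto\mathcal L_kH-p(H)V$ on transverse functions.*

The proof is in Appendix B.

The Taylor coefficients of $\mathcal L_kH=\lambda H$ at the origin are the linearised balance equations of Gupta (2020, §6). In the present units,
$$\begin{aligned}
&\lambda\tilde n+\mathrm ik\tilde v_1=0,\\
&(\lambda-\mu)\tilde v_j+\mathrm ik\big[\tilde\sigma_{1j}+(\tilde n+\tilde T)\delta_{1j}\big]=0,\\
&(\lambda+\mu)\tilde T+2\mu\tilde n+\tfrac{2}{d}\,\mathrm ik(\tilde v_1+\tilde q_1)=0,\\
&(\lambda+\Lambda)\tilde\sigma_{jl}+\mathrm ik\big[2\tilde v_{\langle j}\delta_{l\rangle1}+\tfrac4{d+2}\tilde q_{\langle j}\delta_{l\rangle1}+\tilde m_{1jl}\big]=0,\\
&\big(\lambda+\tfrac{d-1}d\Lambda\big)\tilde q_1+\mathrm ik\big[\tfrac{d+2}2\{(1+2a_2)\tilde T+a_2\tilde n+\tilde\Delta\}+\tilde\sigma_{11}+\tfrac12\tilde R_{11}\big]=0.
\end{aligned}\tag{4.5}$$
Angle brackets on indices denote the symmetric traceless part. The stress $\tilde\sigma$, the heat flux $\tilde q$ and the higher moments $\tilde m,\tilde R,\tilde\Delta$ are combinations of derivatives of $H$ at the origin of order at most four. No closure is involved. The last equation will be used only when $H\in X_5$.

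At $e=1$, all of $\tilde\sigma,\tilde q,\tilde m,\tilde R,\tilde\Delta$ vanish on the perturbed Maxwellians
$$H=\big(\tilde n-\mathrm i\tilde v\cdot\xi-\tfrac12\tilde T|\xi|^2\big)\mathrm e^{-|\xi|^2/2}.\tag{4.6}$$

**Lemma 3.** *Let $\mathcal L_kH=\lambda H$ with $\operatorname{Re}\lambda\ge0$.*

*(a) If $k=0$, $\tilde n=\tilde T=0$, $\tilde v=0$, and $H$ has bounded Lipschitz derivatives up to order two, then $H=0$.*

*(b) If $e=1$ and $0\ne H\in X_3$, then $k=\lambda=0$ and $H$ has the form (4.6).*

*Proof.* (a) The stress equation gives $\tilde\sigma=0$. Hence $M=\sup|H(\xi)|/|\xi|^3$, a norm of the type used by Gabetta, Toscani & Wennberg (1995), is finite. We have $|\mathcal KH(\xi)|\le\gamma_3M|\xi|^3$ and $H=\int_0^\infty\mathrm e^{-\lambda t}U(t)\mathcal KH\,\mathrm dt$. Therefore $M\le\gamma_3M/(1-3\mu)$, and $\beta_3>0$ forces $M=0$.

(b) Let $E$ be the $L^2$ space in $c$ weighted by the inverse Maxwellian. The linearised elastic collision operator $\mathsf L$ is bounded, self-adjoint and non-positive on $E$ (Cercignani 1988).

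Suppose $(\lambda,k)\ne(0,0)$. If $(\bar\lambda-\mathrm ikc_1-\mathsf L)h=0$, the real part of the scalar product with $h$ gives $\mathsf Lh=0$. Then $(\bar\lambda-\mathrm ikc_1)h=0$, so $h=0$. Hence $\lambda+\mathrm ikc_1-\mathsf L$ has dense range in $E$. The Fourier transform embeds $E$ continuously and densely in $X_3$, so $\lambda-\mathcal L_k$ has dense range in $X_3$. By Lemma 2(a) it is injective, a contradiction.

For $\lambda=k=0$, subtract from $H$ the null vector (4.6) with the same hydrodynamic moments and apply (a). ∎

We call $k>0$ *stable* if every eigenvalue of $\mathcal L_k$ in $X_3$ has negative real part. By Lemma 2(a), the semigroup then decays exponentially. We call $k$ *unstable* if some eigenvalue has positive real part. The critical wavenumber and critical system size are
$$k_c=\sup\{k>0:\ k\text{ is not stable}\},\qquad L_c=2\pi\mathring\ell/k_c.\tag{4.7}$$

**Theorem 1.** *Let $d\ge2$.*

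*(i) There are constants $k_+,C,\alpha>0$, depending only on $d$, such that for all $0\le e\le1$ and $k\ge k_+$,*
$$\|\mathrm e^{t\mathcal L_k}H\|_2\le2\mathrm e^{-t/2}\|H\|_2,\qquad\|\mathrm e^{t\mathcal L_k}H\|_3\le C\mathrm e^{-\alpha t}\|H\|_3.$$

*(ii) For each fixed $0\le e<1$ and small $k$, there is a real transverse eigenvalue*
$$\lambda_s(k)=\mu-\frac{k^2}{\Lambda+\mu}+O(k^3).$$

*Consequently $0<k_c\le k_+$ for every $0\le e<1$.*

**Theorem 2.** *There is $e_0(d)<1$ such that, for $e_0<e<1$, every $0<k<k_c$ is unstable and $\lambda_s(k_c)=0$.*

These theorems are proved in §§4.2–4.4.

### 4.2. Short waves

Suppose that the first component of $\xi(t)$ vanishes at some real $t_0$. It then equals $k(\mathrm e^{\mu(t-t_0)}-1)/\mu$, so
$$\frac1{|\xi(t)|}\le\frac1{k|t-t_0|}+\frac\mu k.$$
If it never vanishes, then $|\xi(t)|\ge k/\mu$ for all $t$. In both cases, $(1+r)^{-1}\le r^{-1/2}$ gives
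$$\int_0^\infty\frac{\mathrm e^{-t/4}}{1+|\xi(t)|}\,\mathrm dt\le\frac1{\sqrt k}\sup_{t_0}\int_0^\infty\mathrm e^{-t/4}\big(|t-t_0|^{-1/2}+\sqrt\mu\big)\,\mathrm dt\le\frac{10}{\sqrt k}.\tag{4.8}$$

Let $H(t)=\mathrm e^{t\mathcal L_k}H_0$, and let $C_0$ be the constant in (4.3) for $s=3$. Since $1-2\mu\ge3/4$, Duhamel's formula gives, for $j\le2$,
$$|(z\cdot\nabla)^jH(t,\xi)|\le\mathrm e^{-3t/4}\|H_0\|_2+C_0\int_0^t\frac{\mathrm e^{-3\tau/4}}{1+|\xi(\tau)|}\|H(t-\tau)\|_2\,\mathrm d\tau.$$
By (4.8), $M=\sup_{\tau\le t}\mathrm e^{\tau/2}\|H(\tau)\|_2$ satisfies $M\le\|H_0\|_2+10C_0k^{-1/2}M$. The first bound in Theorem 1(i) follows with $k_+=(20C_0)^2$.

Duhamel's formula, (4.4) and Gronwall's inequality also give
$$[H(t)]_3\le\mathrm e^{-\beta_3t}[H_0]_3+C\int_0^t\mathrm e^{-\beta_3(t-\tau)}\|H(\tau)\|_2\,\mathrm d\tau.$$
Since $\beta_3$ has a positive minimum on $0\le e\le1$, the second bound follows.

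The mechanism is that free flight carries a short wave quickly through the region of small $\xi$, where the gain term acts. A truncated Taylor expansion at $\xi=0$ need not retain this effect.

### 4.3. Transverse system

Equation (2.5) and $A+B=I$ give $\mathcal L_0V=\mu V$. On transverse functions, define
$$\mathcal MH=(\lambda-\mathcal L_k)H+p(H)V.$$
We claim that, for some $\delta>0$, $\mathcal M^{-1}$ exists and is uniformly bounded on $X_s$ for $|\lambda-\mu|\le\delta$ and $k\le\delta$. The claim holds for $s=3$ and each fixed $e$. It also holds for each fixed $s\ge3$, uniformly in $e\ge1-\delta$.

By Lemma 2(a), it suffices to bound $\mathcal M$ from below. If no such bound held, Lemma 2(c) would give a transverse $H\ne0$ with $(\mu-\mathcal L_0)H=-p(H)V$. Since $p(\mathcal L_0H)=\mu p(H)$, this forces $p(H)=0$. The other hydrodynamic moments vanish by parity, so Lemma 3(a) gives $H=0$. This proves the claim.

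Let $W(\lambda,k)=\mathcal M^{-1}V$. Then
$$W(\lambda,0)=\frac V{1+\lambda-\mu},\qquad W(\lambda,k)-W(\lambda,k')=(k-k')\,\mathcal M^{-1}\partial_1W(\lambda,k'),\tag{4.9}$$
whenever $\partial_1W(\lambda,k')\in X_3$. Taking $k'=0$ shows that $W(\lambda,k)=W(\lambda,0)+O(k)$ in $X_3$.

A transverse eigenfunction satisfies $H=p(H)W$. Hence $\lambda$ is a transverse eigenvalue exactly when $p(W)=1$. Applying $\partial_2$ and $\partial_1\partial_2$ at the origin to $\mathcal MW=V$ gives
$$(\lambda-\mu)p(W)-k\,\partial_1\partial_2W(0)=1-p(W),\qquad(\lambda+\Lambda)\,\partial_1\partial_2W(0)=k\,\partial_1^2\partial_2W(0).$$
After reducing $\delta$ if necessary, the exact dispersion relation is therefore
$$\lambda-\mu+k^2\eta(\lambda,k)=0,\qquad\eta=-\frac{\partial_1^2\partial_2W(0)}{(\lambda+\Lambda)\,p(W)}=\frac1{\lambda+\Lambda}+O(k).\tag{4.10}$$
The function $\eta$ is analytic in $\lambda$ and real for real $\lambda$. For small $k$, Rouché's theorem gives exactly one root $\lambda_s(k)$ in $|\lambda-\mu|<\delta$, and this root is real. This proves Theorem 1(ii).

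Now let $e$ be close to one, so that $\mu<\delta$. On the real diameter of the disc, the left side of (4.10) changes from negative to positive at $\lambda_s$. Hence $\lambda_s(k)$ has the sign of $\mu-k^2\eta(0,k)$.

The uniform bound on $W$ in $X_4$ and (4.9) show that $\eta(0,k)$ is Lipschitz in $k$, uniformly in $e$. Thus $k^2\eta(0,k)$ is strictly increasing on an interval $[0,k_1]$ independent of $e$. For small $\mu>0$ there is therefore a unique $k_s\in(0,k_1)$ such that
$$\operatorname{sign}\lambda_s(k)=\operatorname{sign}(k_s-k)\quad\text{on }[0,k_1],\qquad\frac\mu{k_s^2}\to\eta_0=\frac{d+2}2\quad\text{as }e\to1.\tag{4.11}$$

### 4.4. Longitudinal system and the remaining modes

Theorem 2 follows once every $k>k_s$ is shown to be stable for $e$ close to one. Suppose instead that there are $e_j\to1$, $k_j>k_s(e_j)$ and eigenvalues with $\operatorname{Re}\lambda_j\ge0$. Theorem 1 gives $k_j\le k_+$. By Lemma 2(b), we may normalise the eigenfunctions by $\|H_j\|_5=1$. We may also assume that they share a definite parity in each of $\xi_2,\dots,\xi_d$.

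Lemma 2(c) gives a non-zero limit $H$ solving the elastic eigenvalue problem. By (4.3), $\mathcal KH\in X_3$, and so $H=(\lambda-\mathcal T_k)^{-1}\mathcal KH\in X_3$. Lemma 3(b) shows that $k_j\to0$, $\lambda_j\to0$ and $H$ has the form (4.6). After a permutation of axes, the $H_j$ are therefore either transverse or longitudinal. The transverse case contradicts (4.11).

In the longitudinal case we drop the index $j$. The moments $\tilde\sigma,\tilde q,\tilde m,\tilde R,\tilde\Delta$ tend to zero, so (4.5) gives
$$\tilde\sigma_{11}=-\mathrm ik\eta_0\frac{2(d-1)}d\tilde v_1+o(k),\qquad\tilde q_1=-\mathrm ik\eta_0\frac{d(d+2)}{2(d-1)}\tilde T+o(k).$$
Along a subsequence, $\mu/k^2\to\rho\in[0,\eta_0]$. Multiply the first three equations of (4.5) by the complex conjugates of $\tilde n$, $\tilde v_1$ and $d\tilde T/2$, add them, and take real parts. Dividing by $k^2$ and using $\operatorname{Re}\lambda\ge0$, we find that the limiting moments satisfy
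$$\rho\Big[|\tilde v_1|^2-\frac d2\operatorname{Re}\big\{(2\tilde n+\tilde T)\overline{\tilde T}\big\}\Big]\ge\eta_0\Big[\frac{2(d-1)}d|\tilde v_1|^2+\frac{d(d+2)}{2(d-1)}|\tilde T|^2\Big].\tag{4.12}$$

The same three equations show that $\lambda/k$ is bounded. Any limit point $\zeta$ of this ratio obeys
$$\zeta\tilde n+\mathrm i\tilde v_1=0,\qquad\zeta\tilde v_1+\mathrm i(\tilde n+\tilde T)=0,\qquad\zeta\tilde T+\tfrac2d\,\mathrm i\tilde v_1=0.$$
There are two cases.

- *Heat mode, $\zeta=0$.* Here $\tilde v_1=0$ and $\tilde n=-\tilde T\ne0$. Inequality (4.12) requires $\rho\ge\eta_0(d+2)/(d-1)>\eta_0$.
- *Sound modes, $\zeta\ne0$.* Here $\tilde T=2\tilde n/d$ and $|\tilde v_1|^2=(d+2)|\tilde n|^2/d\ne0$. The left side of (4.12) is $-\rho|\tilde n|^2\le0$, while the right side is positive.

Both are impossible. Hence $k_c=k_s$, and Theorem 2 is proved.

## 5. Critical system size

### 5.1. Nonlinear stability and instability

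Consider a periodic cube of physical side $L$. Write $\hat F=\Phi+H$, with
$$H=\sum_{\mathbf k\in(2\pi\mathring\ell/L)\mathbb Z^d}H_{\mathbf k}(\xi)\,\mathrm e^{\mathrm i\mathbf k\cdot x},\qquad\|H\|=\sum_{\mathbf k}\|H_{\mathbf k}\|_3.$$
Absolutely summable Fourier series were used for the elastic equation by Duan, Liu, Sakamoto & Strain (2021).

Let $\mathcal A$ be the space of such $H$ with finite norm that do not change the total mass or momentum, that is, $H_{\mathbf 0}(0)=0$ and $\nabla H_{\mathbf 0}(0)=0$. The norm controls all moments up to degree three, uniformly in $x$. Solutions are understood in the integral (Duhamel) sense and are continuous in time with values in $\mathcal A$.

**Theorem 3.** *Let $d\ge2$ and $0\le e<1$. Constants may here depend on $e$ and $L$.*

*(i) If $L<L_c$, every sufficiently small initial perturbation $H^0\in\mathcal A$ gives a unique global solution of (2.3), and $\|H(t)\|\le C\mathrm e^{-\alpha t}\|H^0\|$ for some $\alpha>0$. If $F$ is initially non-negative, it remains a non-negative measure in $c$.*

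*(ii) If $L$ is sufficiently large, there are non-negative initial data arbitrarily close to the HCS in $\mathcal A$ whose spatially varying part grows to a fixed size. For $e>e_0$, this holds for every $L>L_c$.*

*Proof.* The map $\mathcal Q$ is bounded and bilinear on $X_3$, and hence also in the norm $\|\cdot\|$. For small $H$, the fields $n$ and $\sqrt T$ are analytic functions of $H$ with values in the algebra of absolutely summable Fourier series. Collisions conserve mass and momentum. Equation (2.3) therefore takes the form
$$H(t)=\mathrm e^{t\mathcal L}H^0+\int_0^t\mathrm e^{(t-\tau)\mathcal L}\mathcal N(H(\tau))\,\mathrm d\tau\tag{5.1}$$
in $\mathcal A$. Here $\mathcal L$ acts on each mode as a rotated copy of $\mathcal L_{|\mathbf k|}$, and $\mathcal N$ is analytic near zero with $\|\mathcal N(H)\|\le C\|H\|^2$.

(i) All non-zero wavenumbers exceed $k_c$. Finitely many lie below $k_+$, and Theorem 1 bounds the others uniformly. For $\mathbf k=\mathbf 0$, an eigenfunction with $\operatorname{Re}\lambda\ge0$ and $\tilde n=0$, $\tilde v=0$ has $(\lambda+\mu)\tilde T=0$. It therefore vanishes by Lemma 3(a). Thus $\|\mathrm e^{t\mathcal L}\|\le C\mathrm e^{-\alpha t}$ on $\mathcal A$. For small data, (5.1) is a contraction on a small ball of the norm $\sup_t\mathrm e^{\alpha t}\|H(t)\|$.

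For positivity, freeze the real fields $n$ and $T$ of this solution and take a constant $M\ge\sup n\sqrt T$. Write the collision term as
$$-M\hat F+\sqrt T\,\mathcal Q(\hat F,\hat F)+(M-n\sqrt T)\hat F.$$
Free flight with damping $M$ preserves the closed cone of transforms of non-negative measures, and so do the last two terms. The corresponding Picard iterates stay in this cone and converge on time intervals of a fixed length. Hence the solution stays in the cone.

(ii) By Theorem 1 or Theorem 2, the smallest non-zero wavenumber is unstable. We follow the bootstrap argument of Guo & Strauss (1995). Let $\lambda_*>0$ be the largest real part of an eigenvalue on $\mathcal A$. It is attained at some $\mathbf k\ne\mathbf 0$, and $\|\mathrm e^{t\mathcal L}\|\le C\mathrm e^{3\lambda_*t/2}$.

Transforms of smooth compactly supported functions $h(c)$ are dense in $X_3$. Choose one with non-zero spectral projection onto the eigenvalues of real part $\lambda_*$ at $\mathbf k$. Let $H^0$ be the transform of $\varrho\operatorname{Re}(h\,\mathrm e^{\mathrm i\mathbf k\cdot x})$. The HCS has a positive lower bound on compact sets, so $F\ge0$ initially when $\varrho>0$ is small.

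By Lemma 2(a), $y(t)=\|\mathrm e^{t\mathcal L}H^0\|$ lies between two positive multiples of $\varrho(1+t)^m\mathrm e^{\lambda_*t}$, for some integer $m\ge0$. As long as $\|H\|\le2y$ and $y$ is small, (5.1) gives
$$\|H(t)-\mathrm e^{t\mathcal L}H^0\|\le C\int_0^t\mathrm e^{3\lambda_*(t-\tau)/2}y(\tau)^2\,\mathrm d\tau\le C'y(t)^2.$$
By continuity, this persists until $y$ reaches a small value $y_0\le1/(2C')$ independent of $\varrho$. The non-zero modes of $H$ then have norm at least $y_0/2$. ∎

In case (i), the ratio of the local temperature to $T_H(t)$ tends to one uniformly in $x$. Haff's law thus holds asymptotically at every point of the box.

### 5.2. Accuracy of the Grad moment theories

**Theorem 4.** *Fix $N\ge2$. For $e$ close to one, the transverse Grad system of degree $N$ has a unique small wavenumber $k_{[N]}>0$ at which zero is an eigenvalue. Its square is analytic in $\varepsilon$, and*
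$$k_{[N]}=k_c\,\big[1+O(\varepsilon^{N-1})\big].$$
*In particular, $k_c^2$ has an asymptotic expansion to all orders in $\varepsilon$.*

*Proof.* We first identify the closure, then bound the neglected moment, and finally estimate its effect.

*The closure.* Let $P=\mathrm e^{|\xi|^2/2}\Phi$, and write a transverse function with $p(H)=1$ as $H=V+\mathrm e^{-|\xi|^2/2}g$. By (3.1), $g$ is the perturbation of $\mathcal G$, and $g_0=g_1=0$. The equation $\mathcal L_kH=0$ becomes
$$\mathcal Cg+k(\partial_1-\xi_1)g+\xi_2\big[\mu+k(\partial_1-\xi_1)\big]P=0,\tag{5.2}$$
where
$$\mathcal Cg=\mu(\xi\cdot\nabla-|\xi|^2)g-g+\big\langle\mathrm e^{d\mu(\xi\cdot\omega)^2}[g(A\xi)P(B\xi)+P(A\xi)g(B\xi)]\big\rangle.$$
With $g_2=\sigma\xi_1\xi_2$, the part of degree one is
$$\mu+k\sigma=0.\tag{5.3}$$
The homogeneous moment equations are closed at every degree, so the HCS of the Grad theory is the truncation of $P$. The Grad system is therefore (5.2) up to degree $N$, with $g_{N+1}=0$.

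*Orders of magnitude.* Take $k=k_c$ and $H=W(0,k_c)$. Then $\mu$ is of order $k^2$. By §4.3, each fixed $g_j$ is bounded as $e\to1$.

We have $P_0=1$, $P_2=0$ and $P_4=a_2|\xi|^4/8$. Equation (2.5) reads
$$\mu(\xi\cdot\nabla-|\xi|^2)P-P+\big\langle\mathrm e^{d\mu(\xi\cdot\omega)^2}P(A\xi)P(B\xi)\big\rangle=0.$$
At degree $2r\ge4$, the coefficient of $P_{2r}$ is $-\beta_{2r}$. Induction gives $P_{2r}=O(\mu^r)$. Consequently, the part of $\mathcal C$ that raises the degree by $2r$ is $O(k^{2r})$, and the inhomogeneous term of (5.2) at degree $j\ge2$ is $O(k^{j-1})$.

The degree-preserving part of $\mathcal C$ equals $-\Lambda$ at degree two. At degree $j\ge3$, its inverse has norm at most $1/\beta_j$ in the supremum norm on the unit sphere.

The equations of degrees $2,\dots,N$ thus form a block system whose diagonal blocks have bounded inverses and whose $(j,l)$ block is $O(k^{|j-l|})$. By the Neumann series, the inverse matrix also has $(j,l)$ block $O(k^{|j-l|})$. The only term omitted by the closure is $k\partial_1g_{N+1}$, at degree $N$. If $g^{[N]}$ solves the closed equations of degrees $2,\dots,N$ at the same $k$, then
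$$g_j^{[N]}=O(k^{j-1}),\qquad|g_j-g_j^{[N]}|\le Ck^{N+1-j}|g_{N+1}|.\tag{5.4}$$

Apply (5.4) first with $2N$ in place of $N$. Since $g_{2N+1}$ is bounded, this gives $g_{N+1}=O(k^N)$. A second application, with $j=2$, gives
$$\sigma-\sigma^{[N]}=O(k^{2N-1}).\tag{5.5}$$

*The root.* The function $\sigma^{[N]}$ is rational in $(k,e)$ and regular at $(0,1)$. It is odd in $k$, because (5.2) is invariant under $(k,\xi_1)\to(-k,-\xi_1)$. Hence $\sigma^{[N]}=-k\,\eta_N(k^2,e)$, with $\eta_N$ analytic and $\eta_N(0,1)=\eta_0$.

By (5.3), the Grad condition is $k^2\eta_N(k^2,e)=\mu$. The implicit function theorem gives a unique small root $k_{[N]}^2$, analytic in $\varepsilon$. By (5.3) and (5.5), $k_c^2$ satisfies the same equation up to $O(k_c^{2N})$. Therefore $k_c^2-k_{[N]}^2=O(\varepsilon^N)$, which is the assertion. ∎

The estimate $g_j=O(k^{j-1})$ is a rigorous counterpart, for the granular shear mode, of the order-of-magnitude counting of Struchtrup (2004).

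### 5.3. Explicit expression

**Theorem 5.** *As $e\to1$, the critical size of the Boltzmann equation satisfies*
$$\boxed{\ \Big(\frac{L_c}{2\pi\ell}\Big)^2=\frac{16}{(1+e)^4}\Big[\frac1\varepsilon-S_0-S_1\varepsilon+O(\varepsilon^2)\Big]\ }\tag{5.6}$$
*where $\varepsilon$ is given by (2.2), $S_1=S_R+S_u$, and*
$$S_0=\frac{2(2d-1)}{3(d-1)},\qquad S_R=\frac{4d(7d-2)(11d^2-30d+4)}{9(d-1)^2(d+2)(d+4)(3d-2)},\qquad S_u=-\frac{4(d+1)(d+6)}{3(d+4)(d+5)}.$$

*Proof.* By Theorem 4, it suffices to solve the Grad system of degree four. Introduce the harmonic polynomials
$$Y_1=\xi_2,\quad Y_2=\xi_1\xi_2,\quad Y_3=\xi_2\Big(\xi_1^2-\frac{|\xi|^2}{d+2}\Big),\quad Y_4=\xi_1\xi_2\Big(\xi_1^2-\frac{3|\xi|^2}{d+4}\Big),$$
and put
$$g=\sigma Y_2+mY_3+q|\xi|^2Y_1+uY_4+R|\xi|^2Y_2.$$
The streaming terms follow from
$$\begin{gathered}\xi_1Y_2=Y_3+\frac{|\xi|^2Y_1}{d+2},\qquad\xi_1Y_3=Y_4+\frac{2(d+1)|\xi|^2Y_2}{(d+2)(d+4)},\\
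\partial_1Y_3=\frac{2(d+1)}{d+2}Y_2,\qquad\partial_1Y_4=\frac{3(d+2)}{d+4}Y_3,\\
\partial_1(|\xi|^2Y_1)=2Y_2,\qquad\partial_1(|\xi|^2Y_2)=2Y_3+\frac{d+4}{d+2}|\xi|^2Y_1.\end{gathered}$$
With the collision terms of Appendix C, (5.2) gives $k\sigma=-\mu$ and
$$\begin{aligned}
\Lambda\sigma&=k\Big[-1+\frac{2(d+1)}{d+2}m+2q\Big],\\
\frac32\Lambda m&=k\Big[-\sigma+\frac{3(d+2)}{d+4}u+2R\Big],\\
\frac{d-1}d\Lambda q&=\frac k{d+2}\big[-\sigma+(d+4)R\big],\\
\Lambda_uu&=-km,\\
\Lambda_RR&=-k\Big[\frac{2(d+1)}{(d+2)(d+4)}m+q\Big]-\Gamma\sigma+\frac12a_2k.
\end{aligned}\tag{5.7}$$
Up to relative errors $O(\varepsilon)$,
$$\Lambda_u=\frac{2(d+5)}{d+6}\Lambda,\qquad\Lambda_R=\frac{3d-2}{2d}\Lambda,\qquad\Gamma=\frac{6d\mu}{(d+2)(d+4)}.\tag{5.8}$$

At leading order, $k^2=\varepsilon\Lambda^2$, $m=2\varepsilon/3$ and $q=d\varepsilon/[(d-1)(d+2)]$. Since $a_2=O(\varepsilon^2)$, the last two equations of (5.7) give, up to $O(\varepsilon^3)$,
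$$\frac{ku}\Lambda=-\frac{d+6}{3(d+5)}\varepsilon^2,\qquad\frac{kR}\Lambda=\frac{2d\,\varepsilon^2}{(3d-2)(d+4)}\Big[\frac{6d}{d+2}-\frac{7d-2}{3(d-1)}\Big].$$
Eliminating $\sigma$, $m$ and $q$ from the first three equations gives
$$\frac{\varepsilon\Lambda^2}{k^2}=1-S_0\varepsilon-\frac{4(d+1)}{d+4}\frac{ku}\Lambda-\frac{2(7d-2)}{3(d-1)}\frac{kR}\Lambda.$$
The last two terms equal $-S_u\varepsilon^2$ and $-S_R\varepsilon^2$, up to $O(\varepsilon^3)$. Finally, (4.7) gives $(L_c/2\pi\ell)^2=\Lambda^2/(w^4k_c^2)$. ∎

### 5.4. Comparison among the moment theories

Deleting $u$ and its equation from (5.7) gives the transverse G26 system of Gupta (2020) at zero frequency. In his notation, with $\check v_y=1$,
$$\check\sigma_{xy}=\mathrm i\sigma,\qquad\check q_y=-(d+2)q,\qquad\check m_{xxy}=-\frac{2(d+1)}{d+2}m,\qquad\check R_{xy}=-2\mathrm i(d+4)R.$$
The additional moment of G29 has degree five. It is $O(k^4)$ and affects only the remainder in (5.6). Deleting $m$, $u$ and $R$ gives the G13 and G14 systems, while the NSF equations give $k^2=\mu(\Lambda+\mu)$. Each theory thus yields an expansion of the form (5.6), with the coefficients in Table 1.

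| Theory | $S_0$ | $S_1$ | $(S_0,S_1)$, $d=2$ | $(S_0,S_1)$, $d=3$ |
|---|---|---|---|---|
| NSF | $1$ | $-1$ | $(1,-1)$ | $(1,-1)$ |
| G13, G14 | $\frac{2d}{(d-1)(d+2)}$ | $0$ | $(1,0)$ | $(\frac35,0)$ |
| G26, G29 | $\frac{2(2d-1)}{3(d-1)}$ | $S_R$ | $(2,-\frac43)$ | $(\frac53,\frac{247}{735})$ |
| Boltzmann; Grad with $N\ge4$ | $\frac{2(2d-1)}{3(d-1)}$ | $S_R+S_u$ | $(2,-\frac{44}{21})$ | $(\frac53,-\frac{383}{735})$ |

*Table 1. Coefficients in the expansion (5.6) of the critical size.*

The NSF, G13 and G14 theories overestimate $L_c$ at relative order $\varepsilon$. The G26 and G29 theories underestimate it, but only at relative order $\varepsilon^2$. They are therefore the more accurate theories for nearly elastic IMM, even where comparison with hard spheres suggests the opposite.

Passing from G26 to G29 gains no order of accuracy. The moment that is missing is the traceless one of degree four. In three dimensions, it reverses the sign of $S_1$.

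## 6. Conclusion

The Boltzmann equation for IMM has a positive critical system size for every $0\le e<1$ and $d\ge2$, and its HCS is nonlinearly stable in smaller periodic boxes. This includes the range $e\le(4-d)/(3d)$, in which the NSF thermal conductivity is infinite or negative. The thresholds $e_{\rm th}$ of the NSF and Grad theories are consequently defects of those closures, not of the kinetic model.

For nearly elastic gases, the critical size separates nonlinear stability from instability, and the shear mode determines it. The Grad hierarchy gives this size to every order in $1-e$, and (5.6) contains one more exact term than the G26 and G29 theories.

Three limitations remain. The constants $e_0$ and $k_+$ have not been evaluated. For $e\le e_0$, instability is proved for large boxes but not for every $L>L_c$, and the critical mode is not identified. Finally, Theorem 4 is asymptotic at fixed $N$. It does not assert convergence as $N\to\infty$ at fixed $e<1$, where the high moments of the HCS are infinite.

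## Appendix A. Proof of Lemma 1

The construction uses the contraction method of Rösler (1992); for its use in inelastic kinetic theory through smoothing transformations, see Bassetti, Ladelli & Matthes (2015). The comparison function $\psi$ below is that of Bobylev & Cercignani (2003).

Consider the map on probability laws
$$\theta\mapsto\mathrm e^{2\mu\tau}(a\theta_1+b\theta_2).$$
Here $\theta_1,\theta_2$ are copies of $\theta$, $\tau$ is a unit exponential variable, and $\theta_1,\theta_2,\tau,\omega$ are independent. Since $\beta_2=0$, the map preserves laws on $[0,\infty)$ with mean one and finite variance. Coupling two such laws shows that the squared quadratic Wasserstein distance is multiplied by at most $\gamma_4/(1-4\mu)<1$. The iterates starting from $\theta=1$ therefore converge to a fixed point.

The fixed-point equation is $\Phi(\xi)=\int_0^\infty\mathrm e^{-t}\mathcal Q(\Phi,\Phi)(\mathrm e^{\mu t}\xi)\,\mathrm dt$, which is equivalent to (2.5).

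One iteration changes the moments $M_l=\mathbb E\theta^l$ into $M_l'$, where
$$(1-2l\mu)M_l'=\gamma_{2l}M_l+\sum_{j=1}^{l-1}\binom lj\langle a^jb^{l-j}\rangle M_jM_{l-j}.$$
For $l=2$, the fixed point has $M_2=2\langle ab\rangle/\beta_4=1+a_2$. For admissible $s\ge4$, concavity gives $\beta_{2l}>0$ for $2\le l\le s$. Induction on $l$ and Fatou's lemma then bound $M_s$ uniformly.

Let $\psi(r)=(1+r)\mathrm e^{-r}$. We have $\sqrt a+\sqrt b\ge1$ and $a+b\le1$. Expanding the exponential to second order shows that
$$(1+\sqrt a\,r)(1+\sqrt b\,r)\le\big[1+r+\tfrac12(1-a-b)r^2\big]\mathrm e^{(\sqrt a+\sqrt b-1)r}.$$
Hence $\langle\psi(\sqrt a\,r)\psi(\sqrt b\,r)\rangle\le\psi-\mu r\psi'$, and the iteration preserves the bound $\Phi\le\psi(|\xi|)$. The initial Gaussian satisfies this bound, so the limit does too. In particular, $\theta>0$ almost surely.

The derivatives of order $j$ of $\mathrm e^{-\theta|\xi|^2/2}$ and of $\theta\xi_1\xi_2\mathrm e^{-\theta|\xi|^2/2}$ are bounded by $C\theta^{j/2}\mathrm e^{-\theta|\xi|^2/4}$. For $j<2l$, Hölder's inequality gives
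$$\mathbb E\big[\theta^{j/2}\mathrm e^{-\theta|\xi|^2/4}\big]\le M_l^{j/(2l)}\,\psi\big(|\xi|/\sqrt2\big)^{1-j/(2l)}.$$
Take $l=2$ if $s=3$, and $l=s$ otherwise. This proves the bounds for $\Phi$ and $\partial_1V$. Those for $V$ follow from the Leibniz rule. ∎

## Appendix B. Proof of Lemma 2

The use of a strong and a weak norm follows Hennion (1993) and Keller & Liverani (1999). We need two standard results.

- *Hennion's theorem.* Let $S$ be a bounded operator on a Banach space whose unit ball is totally bounded in a weaker norm $|\cdot|_*$. If $\|S^jH\|\le r^j\|H\|+C_j|H|_*$ for all $j$, then the essential spectral radius of $S$ is at most $r$.
- *Quasi-compact semigroups* (Engel & Nagel 2000, §§IV.2 and V.3). Let a strongly continuous semigroup have essential growth bound less than $-\beta$. The spectrum of its generator in $\operatorname{Re}\lambda\ge-\beta$ then consists of finitely many poles of finite algebraic multiplicity. On the complementary spectral subspace, the semigroup is $O(\mathrm e^{-\beta t})$.

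(a) Since $|\xi(t)|\le C_t(1+|\xi|)$, the operator $U(t)$ is bounded in $|\cdot|_*$, locally uniformly in $t$. By (4.4), $\mathcal K$ is bounded in this norm, and hence so is $\mathrm e^{t\mathcal L_k}$. Duhamel's formula, (4.4) and Gronwall's inequality give
$$\|\mathrm e^{t\mathcal L_k}H\|_s\le\mathrm e^{-\beta_st}\|H\|_s+C_{t,k}|H|_*.$$
The essential growth bound is therefore at most $-\beta_s$, and (a) follows.

(b) The space $X_s$ is dense in $X_3$. Functionals annihilating the range of $\lambda-\mathcal L_k$ in $X_3$ thus restrict injectively to functionals annihilating its range in $X_s$. Both indices are zero, so the null space in $X_3$ has dimension at most that of the null space in $X_s$. It also contains the latter, so the two coincide.

(c) If $(\lambda-\mathcal L_k)H=G$, then $H=\int_0^\infty\mathrm e^{-\lambda t}U(t)(\mathcal KH+G)\,\mathrm dt$. Hence
$$(1+\operatorname{Re}\lambda-l\mu)[H]_l\le[\mathcal KH]_l+[G]_l\qquad(l\le s).$$
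Since $1+\operatorname{Re}\lambda-s\mu\ge\gamma_s+\beta_s/2$, (4.4) gives
$$\|H\|_s\le C\big(\|G\|_s+|H|_*\big),$$
uniformly in $\lambda$, $k$ and $e$.

For the given sequence, $|H_j|_*$ is therefore bounded away from zero for large $j$. So is $\|H_j\|_{s-1,r}$ for some fixed $r$. Differentiating the equation up to $s-1$ times on that ball shows that $\lambda_j$ is bounded. The Arzelà–Ascoli theorem supplies a non-zero limit with the stated regularity. The equation passes to the limit pointwise, because $\mathcal KH(\xi)$ involves $H$ only on the ball of radius $|\xi|$.

Finally, subtracting $p(H)V$ from $\mathcal KH$ preserves (4.3), (4.4) and transverse parity. The proofs of (a) and (c) therefore apply to the modified operator. ∎

## Appendix C. Collision terms in (5.7)

The operator $\mathcal C$ commutes with orthogonal transformations. It therefore maps a harmonic polynomial times a power of $|\xi|^2$ to the same harmonic polynomial times a radial factor, which depends only on the degrees. It suffices to evaluate it on powers of $Z=y\cdot\xi$, where $y\in\mathbb C^d$ and $y\cdot y=0$.

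Put $\chi=(y\cdot\omega)(\xi\cdot\omega)$ and $\varsigma=(\xi\cdot\omega)^2$. Then
$$y\cdot A\xi=Z-w\chi,\qquad y\cdot B\xi=w\chi,\qquad|A\xi|^2=|\xi|^2-w(2-w)\varsigma,\qquad|B\xi|^2=w^2\varsigma.$$
Formula (3.4) gives
$$\langle\chi^j\rangle=\frac{j!}{d_j}Z^j,\qquad\langle\varsigma\chi^j\rangle=\frac{(j+2)!}{2d_{j+1}}|\xi|^2Z^j.$$

On $Z^l$, the degree-preserving part of $-\mathcal C$ is multiplication by
$$-l\mu-\sum_{j=1}^l\binom lj\frac{j!\,(-w)^j}{d_j}-\frac{l!\,w^l}{d_l}.$$
This equals $\Lambda$ for $l=2$ and $3\Lambda/2$ for $l=3$. For $l=4$ it defines $\Lambda_u$, whose value at $w=1$ is $4(d+5)/[(d+2)(d+6)]$.

On $|\xi|^2Z$, the corresponding rate is
$$\frac{w(3-w)}d-\frac{6w^2}{d_2}-3\mu=\frac{d-1}d\Lambda.$$
On $|\xi|^2Z^2$ it is $\Lambda_R$, whose value at $w=1$ is $3/d-8/d_2=(3d-2)/[d(d+2)]$. These are the collisional rates of Garzó & Santos (2007), shifted by the cooling term.

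Finally, the part of $\mathcal CZ^2$ of degree four is
$$-\mu|\xi|^2Z^2+d\mu\big\langle\varsigma[(Z-w\chi)^2+w^2\chi^2]\big\rangle=-\Gamma|\xi|^2Z^2,\qquad\Gamma=\frac{6\mu w(d+4-4w)}{(d+2)(d+4)}.$$
All these quantities are polynomials in $w$, so (5.8) follows.
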